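# Transport, records and occupation times for the triangle map: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Casati–Prosen triangle map on the cylinder have suggested a single transport exponent, insensitive to the parameter $\mu$, and transient dynamics. We study these questions analytically, for orbits started at zero momentum. For every rational $\mu$ with $4\mu\notin\mathbb Z$, almost every such orbit spreads in both directions as $n^{\lambda+o(1)}$, where $1-2/N\le\lambda<1$ and $N$ is the least positive even integer with $2N\mu\in\mathbb Z$. The moments do not share one scaling exponent, the survival probability is bounded by a negative power of time, and the occupation time has no limiting mass at its endpoints. For every real $\mu$ the map is conservative.

## I. Introduction

Deterministic motion can resemble a random walk even when nearby orbits separate only linearly. A standard example is the triangle map (TM) of Casati and Prosen [1], a limit of the billiard in a thin triangle. Prosen and Žnidarič [2] found numerically that its momentum is superdiffusive. For rational parameters they reported an exponent depending on the parameter and on the initial point.

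Artuso, de Oliveira and Manchein [3] extended the numerical study to records and occupation times. They found that the first moment and the mean number of records both grow as $n^{0.92}$, and they suggested that one exponent governs all moments. Their occupation time data suggested Dirac masses at both endpoints, and their survival probability seemed to level off near $0.021$. They therefore conjectured that the TM is not conservative. The analytical work on the TM in [4,5] does not decide these questions.

Our main findings concern rational parameters and the initial conditions used in [3], which lie on a line and so have zero area. We identify the almost sure transport exponent and show that it approaches the ballistic value, without reaching it, as the denominator grows. We bound the number of records, and we exclude both the survival plateau and the Dirac masses. We complement this by proving conservativity for all parameters, including the golden mean.

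The link between diffusion and Lyapunov exponents on translation surfaces is due to Zorich and Forni [6,7], and it was applied to the wind-tree model in [8]. Our lower bound on the Lyapunov exponent follows the method of Yu–Zuo and Eskin–Kontsevich–Möller–Zorich [9,10]. Three further steps are needed here: an irreducibility theorem for all denominators, a proof that the momentum grows at the top rate, and control of its sign on the initial line.

Section II constructs the surface associated with the TM. Section III treats diffusion, records and occupation times, and Sec. IV describes the limits of the results.

## II. The basic setting

The TM is
$$p_{n+1}=p_n+2\big(x_n-[x_n]-\mu(-1)^{[x_n]}\big),\qquad x_{n+1}=x_n-2p_{n+1}\pmod 2,\tag{1}$$
where $[x]$ is the nearest integer. Unless stated otherwise, $p_0=0$, and $\mathbb P$ and $\langle\cdot\rangle$ refer to uniform $x_0$. The positive constants $C,\kappa,\delta$ may depend on $\mu$ and may change from line to line.

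Let $y=x+\frac12$, reduced mod 2 to $[-1,1)$. The kick becomes
$$f(y)=2y-(1+2\mu)\operatorname{sgn}y .$$
As in [1,2], put $\alpha=4\mu$, $Y_n=(-1)^ny_n$ and $V_n=2(-1)^n(y_n+p_n)$. Then, mod 2,
$$V_{n+1}=V_n-\alpha\operatorname{sgn}Y_n,\qquad Y_{n+1}=Y_n+V_{n+1},\tag{2}$$
while $p_n-p_0=\sum_{j<n}(-1)^jf(Y_j)$.

Up to and including Theorem 3, **$2\mu$ is rational with denominator $D\ge3$**. Set $N=D$ for even $D$ and $N=2D$ for odd $D$.

**The surface.** Take cylinders $C_k=(\mathbb R/2\mathbb Z)\times[0,1]$, $k\in\mathbb Z/N$, with coordinates $(X,t)$. Label bottom points by $Y=X$ and top points by $Y=X-k\alpha$. Glue the top point of $C_k$ labelled $Y$ to the bottom point of $C_{k+\operatorname{sgn}Y}$ with the same label. The resulting surface $\mathcal S$ is a branched cover of $\mathbb R^2/\Lambda$, where $\Lambda=\frac2N\mathbb Z\times\mathbb Z$.

The labels $0$ and $1$ give a set $\Sigma$ of four cone points of angle $N\pi$, so the genus is $N-1$. The involution $\iota(X,t)=(k\alpha-X,1-t)$ fixes the $2N$ points $(k\alpha/2+\epsilon,\frac12)$, $\epsilon=0,1$. It is therefore hyperelliptic, and these are the Weierstrass points. The core curves $\gamma_k$ cut $\mathcal S$ into two pieces, and their only homology relation is $\sum(-1)^k\gamma_k=0$.

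By (2), the orbit starting at $(y_0,0)$ is the ray from the Weierstrass point $P_0=(0,\frac12)\in C_0$ in direction $(\theta,1)$, with $\theta=2y_0$.

To a path, assign $-(-1)^k\int dX$ for each piece in $C_k$. Add $(-1)^kf(Y)$ for each upward crossing of the top of $C_k$, and subtract it for each downward crossing. Since $f'=2$, moving a crossing point does not change the total. This defines a class $c\in H^1(\mathcal S\setminus\Sigma,\frac1N\mathbb Z)$. Along the ray the $dX$ terms cancel, so
$$p_n=\int_{\text{ray up to time }n}c .\tag{3}$$
Direct integration gives $\int c\wedge dX=\int c\wedge dt=0$. If $D$ is odd, the translation $\sigma:C_k\to C_{k+D}$ satisfies $\sigma^*c=-c$.

Let $H\subset H^1(\mathcal S,\mathbb R)$ consist of the classes symplectically orthogonal to $dX$ and $dt$. When $D$ is odd, require in addition that they be odd under $\sigma$.

Let $\Gamma$ be the group of affine maps with derivative in $SL(\Lambda)$ that fix every cone point and every Weierstrass point, and commute with $\sigma$ when $D$ is odd. The derivative embeds $\Gamma$ with finite index in $SL(\Lambda)$ [11]. For $\psi\in\Gamma$ we have $\psi^*c-c\in H$, so $\Gamma$ acts on $\hat H=H\oplus\mathbb Rc$. The sum is direct because $\sum(-1)^k\int_{\gamma_k}c\neq0$.

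**Holomorphic forms.** For $\operatorname{Im}z>0$, the form $\omega=dX+z\,dt$ defines a complex structure on $\mathcal S$. Put
$$\xi=e^{i\pi(X+zt)},\qquad q=e^{i\pi z},\qquad q_k=qe^{i\pi k\alpha}.$$
On $C_k$ the involution is $\xi\mapsto q_k/\xi$. Every holomorphic form is $h\omega$ with $h\circ\iota=h$. Its Laurent expansion and the gluing condition read
$$h_k(\xi)=a_{k,0}+\sum_{m\ge1}a_{k,m}(\xi^m+q_k^m\xi^{-m}),\qquad h_{k+1}(e^{i\pi Y})=h_k(e^{-i\pi Y})\quad(0<Y<1).\tag{4}$$
The boundary values are integrable. By (4), the function $\sum_k(\pm1)^kh_k$ is even or odd in $Y$, according to the sign. Hence
$$\sum_k(\pm1)^ka_{k,m}=\pm\sum_k(\pm1)^kq_k^ma_{k,m}.\tag{5}$$

For each $u\in\mathbb C^N$ with $\sum(-1)^ku_k=0$ there is a unique form $\Omega_u$ with $a_{k,0}=u_k$. The surfaces form a plumbing family, so $\Omega_u$ depends holomorphically on $q$ for $|q|<1$, including the nodal limit $q=0$ [12, Ch. III].

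Write $u_s=(e^{-i\pi sk})_k$ for $s\in\frac2N\mathbb Z$. This depends on $s$ mod 2, and we use the representative with $|s|<1$. Substitution in (4) shows that $\Omega_{u_s}$ has
$$h_k=e^{-i\pi sk}\Big(\frac{1+\xi}{1-\xi}\Big)^s=e^{-i\pi sk}(1+2s\xi+2s^2\xi^2+\cdots)\quad\text{at }q=0.\tag{6}$$
For all $q$, uniqueness gives
$$h_k(\xi;q)=e^{-i\pi sk}h_0(\xi;q_k).\tag{7}$$

**Proposition 1.** *Every finite index subgroup of $\Gamma$ acts irreducibly on $H_{\mathbb C}=H\otimes\mathbb C$.*

*Proof.* Define $\mathsf a(v)_k=\frac12\int_{\gamma_k}v$ and $\mathsf j(u)=\sum_ku_k1_{C_k}dt$. The space $U=\mathsf a(H_{\mathbb C})$ has the following basis:

- for even $D$, the vectors $u_{j\alpha}$ with $0<j<N$ and $j\ne N/2$;
- for odd $D$, the vectors $u_{1+j\alpha}$ with $0<j<D$.

The map $\mathsf j$ is an isomorphism from $U$ onto the kernel of $\mathsf a$ in $H_{\mathbb C}$.

By Deligne's theorem [13, Prop. 1.13], a polarized complex variation of Hodge structure over a quasi-projective curve is an orthogonal sum of variations with irreducible monodromy. Reducibility would thus give an equivariant projector $E\ne0,1$ that preserves holomorphic forms for every $z$ and is self-adjoint for $i\int v\wedge\bar v'$.

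The twist $(X,t)\mapsto(X+2t,t)$ acts as $1+2\mathsf{ja}$. Since $E$ commutes with one of its powers, there is a projector $A$ on $U$ with $\mathsf aE=A\mathsf a$ and $E\mathsf j=\mathsf jA$. The identity $\int v\wedge\overline{\mathsf j(u)}=2\sum\mathsf a(v)_k\bar u_k$ gives $A=A^*$. It suffices to show that $A$ is scalar.

The class $\partial_z[\Omega_u]$ lies in $\ker\mathsf a$, so it equals $\mathsf j(Bu)$ for an operator $B=\sum B_nq^n$ on $U$. Differentiating $E\Omega_u=\Omega_{Au}$ shows that $A$ commutes with all $B_n$, and hence with their adjoints. Rauch's variational formula, $\int\Omega_{u'}\wedge\partial_z[\Omega_u]=\int hh'\,dX\wedge dt$, becomes
$$\sum_ku'_k(Bu)_k=\sum_k\Big(u_ku_k'+2\sum_{m\ge1}q_k^ma_{k,m}a'_{k,m}\Big).\tag{8}$$

By (7), $B_nu_s$ is a multiple of $u_{s-n\alpha}$. By (6), $B_1u_s=8ss'u_{s-\alpha}\neq0$ when $u_{s-\alpha}\in U$, where $s'\equiv\alpha-s$. Otherwise $B_1u_s=0$.

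For odd $D$, the operator $B_1$ is a weighted shift along a single chain. Its one-dimensional kernel is preserved by $A$ and generates $U$ under $B_1^*$. Thus $A$ is scalar.

For even $D$ there are two chains, and $\ker B_1$ is spanned by $u_\alpha$ and $u_{\alpha+1}$. For these two vectors respectively, (5)–(7) give $a_{0,1}=2s\pm2sq+O(q^2)$. Then (8) gives
$$B_2u_s=8s^2(s^2\pm2)\,u_{-s}.$$
The two values of $|s|$ are $a$ and $1-a$, for some rational $a\in(0,1)$. The two coefficients have equal modulus only if $2a^4-4a^3+6a^2-1=0$, and this polynomial has no rational root. Since $A$ commutes with $B_2^*B_2$, both kernel vectors are eigenvectors of $A$. So $A$ is scalar on each chain. The two scalars agree because $B_2u_\alpha$ is a nonzero vector in the other chain. ∎

## III. Results

We first determine how fast orbits spread. The same renormalization then controls records and occupation times.

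### A. Diffusion

Let $z=-\theta+ie^{-2\tau}$, and equip $\mathcal S$ with the metric
$$e^{2\tau}|\omega|^2=e^{2\tau}(dX-\theta\,dt)^2+e^{-2\tau}dt^2.\tag{9}$$
Identify $H^1(\mathcal S\setminus\Sigma)$ with $H_1(\mathcal S,\Sigma)$. Let $\|v\|_\tau$ be the infimum of the weighted lengths of real chains of saddle connections representing $v$. Let $\rho_\tau$ be the length of the shortest nonzero vector of $\Lambda$. Counting lattice vectors gives
$$\mathbb P(\rho_\tau<\varepsilon)\le C\varepsilon^2\qquad(\tau\ge0).\tag{10}$$

These norms are $\Gamma$-equivariant, and their logarithms are 1-Lipschitz in $\tau$. By Oseledets' theorem, for almost every $\theta$ each nonzero $v\in\hat H$ has an exponent $\lim\tau^{-1}\ln\|v\|_\tau$. Let $\lambda$ be the top exponent on $H$, which is almost surely constant. Forni's theorem [7] states that the second Kontsevich–Zorich exponent of any ergodic probability measure is below 1. Thus $\lambda<1$.

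**Theorem 1.** *We have $1-2/N\le\lambda<1$, and almost surely*
$$\max_{j\le n}p_j=n^{\lambda+o(1)},\qquad\max_{j\le n}(-p_j)=n^{\lambda+o(1)}.\tag{11}$$
*Moreover, for every $\beta>0$,*
$$\langle|p_n|\rangle\le Cn^{1-\delta},\qquad\langle|p_n|^\beta\rangle\ge\kappa_\beta\, n^{\beta-1}.\tag{12}$$
*In particular, no $\nu$ satisfies $\langle|p_n|^\beta\rangle=n^{\nu\beta+o(1)}$ for all $\beta>0$.*

The proof uses three lemmas.

**Lemma 1.** *We have $\lambda\ge1-2/N$, and $c$ has exponent $\lambda$ for almost every $\theta$.*

*Proof.* The sphere $\mathcal S/\iota$ has two cone points of angle $N\pi$, coming from the labels 0 and 1. Let $w$ be the function of degree one with principal part $\zeta^{-2/N}$ at the first and a zero at the second. Here $\zeta=\int\omega$ is the local flat coordinate.

For $s=2m/N\in(0,1)$, the form $w^m\omega$ is holomorphic. For each $|q|<1$ it is determined uniquely by its vanishing orders on $\Sigma$ and its leading coefficient, so it depends holomorphically on $q$. At $q=0$ it is a nonzero multiple of the form in (6). For $s=-2m/N$, exchange the two cone points. Set
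$$G_v=\int v\wedge w^m\omega.$$

In the metric $|\omega|$, discs of radius $r=e^{-\tau}\rho_\tau/2$ about the cone points are embedded and disjoint. Koebe's growth and quarter theorems, applied to $1/w$, give
$$|w|\le4\min\big(r,\operatorname{dist}(\cdot,\Sigma)\big)^{-2/N}.$$
A saddle connection of $|\omega|$-length $l$ enters the concentric discs of radius $r/2$ at most $Cl/r$ times. Since $|s|<1$, the integral of $|w^m\omega|$ along it is at most $Cr^{-|s|}l$. Hence
$$|G_v|\le C\rho_\tau^{-|s|}e^{-(1-|s|)\tau}\|v\|_\tau .\tag{13}$$

Suppose that $G_v$ is a holomorphic function of $q$ in the unit disc, not identically zero. Jensen's formula gives $\langle\ln|G_v|\rangle\ge-C$ for $\tau\ge0$. By (10), (13) and bounded convergence, the mean exponent of $v$ is then at least $1-|s|$.

First take $s=2/N$ and $v=\mathsf j(\operatorname{Re}u_s)\in H$. Then $G_v$ is a linear combination of the $a_{k,0}$, and it is nonzero at $q=0$. This proves $\lambda\ge1-2/N$.

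Next take $s\equiv\alpha+1$ and $v=c$, and write $h=w^m$. The $dX$ part of $c$ contributes nothing, since $\sum(-1)^ka_{k,0}=0$. By (4) and (5),
$$G_c=\sum_k(-1)^k\int_{-1}^1f(Y)h_k(e^{i\pi Y})\,dY=-2i\sum_{l\ge1}\sum_k(-1)^kq_k^la_{k,l}\int_{-1}^1f(Y)\sin(\pi lY)\,dY .$$
By (6), the coefficient of $q$ is a nonzero multiple of
$$\int_{-1}^1f(Y)\sin(\pi Y)\,dY=-8\mu/\pi\ne0 .$$
Thus $c$ has positive mean exponent. A vector fixed by $\Gamma$ has exponent zero, by recurrence of the geodesic flow. So $\psi^*c\ne c$ for some $\psi\in\Gamma$. By Proposition 1, the only invariant subspace containing $c$ is $\hat H$.

The action on $\hat H/H$ is trivial, so the top exponent on $\hat H$ is $\lambda$. Suppose that $c$ has a smaller exponent with positive probability. For a subspace $W$, let $\Theta_W$ be the set of directions in which all its vectors have exponent below $\lambda$. Choose $W\ni c$ of maximal dimension such that $\Theta_W$ has positive measure.

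By maximality, $\Theta_W$ and $\Theta_{\psi^*W}$ are almost disjoint unless $\psi^*W=W$. The set $\bigcup_\psi\Theta_{\psi^*W}\times\Theta_{\psi^*W}$ is invariant and has positive measure. It has full measure, because a lattice acts ergodically on pairs of directions (Hopf's theorem). This forces $W$ to be invariant. Then $W=\hat H$, a contradiction. ∎

**Lemma 2.** *Let $P$ be a Weierstrass point, $I$ an open sector of directions, and $0\ne v\in H$. Some regular closed geodesic $\gamma$ through $P$, with direction in $I$, has $\int_\gamma v<0$.*

*Proof.* Let $I_0$ be the closed first quadrant. Let $K_P\subset H$ be the closed convex cone of classes that are nonnegative on all regular closed geodesics through $P$ with direction in $I_0$.

The twist $(X,t)\mapsto(X+2t,t)$ and the affine map $C_k\to C_{k+1}$, $(X,t)\mapsto(X+\alpha t,t)$, preserve $H$. Together they act transitively on the Weierstrass points. Also, some element of $\Gamma\cup\iota\Gamma$ maps $I_0$ into any prescribed open sector. So if the lemma fails once, then $K_P\ne0$ for every $P$. Assume this.

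Let $\Gamma_+\subset\Gamma\cup\iota\Gamma$ be the semigroup of maps whose derivative has nonnegative entries. It preserves every $K_P$. Given $\psi\in\Gamma$, choose $\phi\in\Gamma_+$ with positive entries such that $\psi$ does not send the expanding line of $\phi$ to its contracting line. For large $n$, either $\phi^n\psi\phi^n$ or its product with $\iota$ lies in $\Gamma_+$.

A matrix algebra contains the inverses of its invertible elements, and $\iota^*=-1$. The linear span of $\Gamma_+$ in $\operatorname{End}H$ therefore contains $\Gamma$. By Proposition 1 and Burnside's theorem, this span is all of $\operatorname{End}H$.

Consequently the convex cone generated by $\Gamma_+$ has an interior point $A$. This operator maps each $K_P\setminus\{0\}$ into the interior of $K_P$. No $K_P$ contains a line: the subspace $K_P\cap(-K_P)$ is invariant, and it is annihilated by the core curve through $P$, which is a nonzero functional on $H$.

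The Perron–Frobenius theorem for cones [14] now shows that the spectral radius of $A$ is a simple eigenvalue, with an eigenvector interior to each $K_P$. (For the general theory of such cones see [15].) Thus there are one vector $v_*$ and signs $\epsilon_P$ with $\epsilon_Pv_*\in\operatorname{int}K_P$.

It follows that $\epsilon_P\int_\gamma v_*>0$ whenever $\gamma$ passes through $P$, has direction in $I_0$, and is a nonzero functional on $H$. Two Weierstrass points on such a geodesic have the same sign.

The curve $\gamma_k$ joins the two Weierstrass points of $C_k$. Now take $\theta\in[0,2)$ congruent to $(k+\frac12)\alpha$ mod 2. The rays from these two points exit at the labels $\mu$ and $\mu+1$, one of which lies in $(0,1)$ mod 2. That ray next meets a Weierstrass point of $C_{k+1}$, and by $\iota$-symmetry it closes. The resulting geodesic takes the value $u_k+u_{k+1}$ on $\mathsf j(u)$, so it is nonzero on $H$.

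All the signs therefore agree. This contradicts $\sum_k\int_{\gamma_k}v_*=\int v_*\wedge dt=0$. ∎

To apply the lemma at every scale, expand $Ny_0=[b_0;b_1,b_2,\dots]$ as a continued fraction, with denominators $Q_k$. Let $e_k\in\Lambda$ be the convergent vectors. The basis $(e_k,e_k+e_{k-1})$ spans the sector of directions sharing the digits $b_0,\dots,b_k$. We use three classical facts:

- the digits have bounded distortion;
- $k^{-1}\ln Q_k$ converges almost surely to a positive constant;
- the conditional mean of $(Q_{k+l}/Q_k)^{1/2}$, given $b_0,\dots,b_k$, is at most $C^l$.

There are finitely many $\Gamma$-orbits of ordered bases of $\Lambda$. Fix representatives, and write the $k$th basis as the image of a representative under $\psi_k\in\Gamma$. Put $c_k=\psi_k^*c$, and fix a norm $|\cdot|$ on $\hat H$. At $\tau=\ln Q_k$ both basis vectors have bounded length in (9). Thus $\rho_\tau\asymp1$ and $|c_k|\asymp\|c\|_\tau$ there, and Lemma 1 gives
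$$|c_k|=Q_k^{\lambda+o(1)}\quad\text{almost surely.}\tag{14}$$

**Lemma 3.** *There is $k_0$ with the following property. For each $k$ and each choice of sign, given $b_0,\dots,b_k$, some event determined by the next $k_0$ digits has conditional probability at least $\kappa$. On that event there is an integer $\ell\in[Q_k,CQ_k]$ with*
$$\pm(p_j+p_{\ell-j})\ge\kappa|c_k|\qquad(0\le j\le\ell).\tag{15}$$

*Proof.* Apply Lemma 2 and compactness of the unit sphere of $H$ to the sector of each representative basis. This gives a finite family of closed geodesics through $P_0$ in each such sector. Since $c_k\in c+H$, there is $R$ such that, whenever $|c_k|\ge R$, some member $\gamma$ of the appropriate family satisfies
$$\pm\int_\gamma c_k\ge\kappa|c_k|+4.$$

Rays from $P_0$ with direction close to that of $\gamma$ stay in its cylinder for two turns. This set of directions contains the sector of a fixed finite word of digits. If the expansion continues with that word, our ray stays in the cylinder of $\psi_k\gamma$ for a whole period $\ell\in[Q_k,CQ_k]$. Only finitely many words occur, so each has conditional probability at least $\kappa$.

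Let $\tilde p_j$ be the momenta along $\psi_k\gamma$. At each integer time $j\le\ell$, the ray and the geodesic are joined inside the cylinder by an embedded horizontal segment. Its length is below 2, so $|p_j-\tilde p_j|\le2$ by (3).

For an orbit with $p_0=0$, induction in (1) gives $y_{-1-j}=y_j$ and $p_{-j}=-p_j$. Together with $\tilde p_{j+\ell}=\tilde p_j+\int_\gamma c_k$, this yields
$$\tilde p_j+\tilde p_{\ell-j}=\int_\gamma c_k,$$
and (15) follows.

It remains to treat $|c_k|<R$. Call the representative basis together with $c_k$ the state. The next state depends only on this state and on the next digit. Since $c_k$ lies in a lattice, only finitely many states have $|c_k|<R$. By (14), each one that occurs admits a finite word leading to norm at least $R$. Insert that word first. ∎

*Proof of Theorem 1.* The bounds on $\lambda$ have been proved.

By Lemma 3 and Borel–Cantelli, almost surely for all large $k$ and for each sign, (15) holds at some index in $[k-\sqrt k,k]$. Taking $j=0$ and using (14) proves the lower bounds in (11).

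For the upper bounds we use the decomposition into scales of [6,7]. For each integer $j\ge0$, choose a chain $Z_j$ representing $c$ whose length at $\tau=j$ is at most $2\|c\|_j$. Transverse straight segments shorter than $\rho_j/2$ cross at most once. A segment of length $l$ therefore has weighted intersection at most
$$C(1+l/\rho_j)\,\|c\|_j/\rho_j$$
with $Z_j$, and likewise with $Z_{j+1}$.

The difference $Z_{j+1}-Z_j$ is the boundary of a piecewise constant function. Any two points can be joined by a bounded number of segments of length at most $C/\rho_j$. The oscillation of this function is thus at most $C\rho_j^{-3}\|c\|_j$.

Replacing $c$ by $Z_0$ in (3) costs $O(1)$, and the ray has length $ne^{-J}$ at $\tau=J$. Passing successively from $Z_0$ to $Z_J$ gives
$$|p_n|\le C\sum_{j\le J}\rho_j^{-3}\|c\|_j+Cne^{-J}\rho_J^{-2}\|c\|_J.\tag{16}$$
By (10), almost surely $\rho_j\ge1/j$ for large $j$. The choice $J=\lceil\ln n\rceil$ completes (11).

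For the first moment, consider a word of $k$ digits. Let $R_k$ be the largest operator norm on $\hat H$ of the transition it induces, over all starting representatives, divided by its denominator $Q_k$. This quantity is bounded and is submultiplicative under concatenation. It tends to zero almost surely, since $\lambda<1$. Bounded distortion gives $\langle R_{k+l}\rangle\le C\langle R_k\rangle\langle R_l\rangle$, and hence $\langle R_k\rangle\le Ce^{-\delta k}$.

Use (16) with $J=\lfloor\ln Q_k\rfloor$ and the trivial bounds $\rho_j^{-1},\|c\|_j\le Ce^j$. This gives
$$|p_n|\le CQ_k^4+CnR_k.$$
Take $k$ to be a small multiple of $\ln n$. Then $Q_k\le n^{1/8}$ outside a set of probability $Cn^{-\delta}$, on which $|p_n|\le Cn$. This proves the first bound in (12).

Finally, choose $y_*\in(0,1)$ with $f(y_*)\in\mathbb Z\setminus\{0\}$. Its orbit is $y_n=y_*$, $p_n=nf(y_*)$. An initial displacement $\Delta$ changes $y_n$ by $(-1)^n(2n+1)\Delta$ and $p_n$ by $(-1)^{n+1}2n\Delta$, until a discontinuity is crossed. So $|p_n|\ge n/2$ on an interval of length $\kappa/n$, which proves the second bound. ∎

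### B. Number of records

Let $M_n$ count the times $j\le n$ at which $p_j$ exceeds all earlier momenta. The data in [3] suggest that $M_n$ grows with the transport exponent. We prove one of the two inequalities, together with a sublinear upper bound.

**Theorem 2.** *Almost surely,*
$$n^{\lambda-o(1)}\le M_n\le n^{(1+\lambda)/2+o(1)}.$$

*Proof.* Each record raises the maximum by at most $\sup|f|$, so (11) gives the lower bound.

Modulo $\frac1N\mathbb Z$ the map is linear, and $p_j\equiv(-1)^{j+1}2jy_0$. Fix $\varepsilon>0$. For almost every $y_0$, the standard Diophantine bound gives
$$|p_j-p_{j'}|\ge\kappa(y_0,\varepsilon)\,|j-j'|^{-1-\varepsilon}$$
for distinct times of equal parity.

Let $d_1,\dots,d_m$ be the gaps between successive record times of one parity, up to time $n$. Then $\sum d_i\le n$. By (11), $\sum d_i^{-1}\le n^{\lambda+\varepsilon+o(1)}$. The Cauchy–Schwarz inequality gives $m^2\le n^{1+\lambda+\varepsilon+o(1)}$. ∎

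### C. Occupation time statistics

Let $\varphi_n$ be the fraction of times $1\le j\le n$ with $p_j>0$. The survival probability is
$$P_{cum}(n)=\mathbb P(p_1\ge0,\dots,p_n\ge0).$$

**Theorem 3.** *For all $0<\varepsilon\le1$ and $n\ge1/\varepsilon$,*
$$\mathbb P(\varphi_n<\varepsilon)+\mathbb P(\varphi_n>1-\varepsilon)\le C\varepsilon^\delta.\tag{17}$$
*Hence no subsequential limit law of $\varphi_n$ has an atom at $0$ or $1$, and*
$$P_{cum}(n)\le Cn^{-\delta}.$$

*Proof.* We may assume that $\varepsilon$ is small. Let $k$ be the first index with $Q_k\ge2\varepsilon n$, which is a stopping time for the digits.

If $Q_k>\sqrt\varepsilon\,n$, then $QNy_0$ is within $1/(\sqrt\varepsilon\,n)$ of an integer for some positive integer $Q<2\varepsilon n$. This has probability at most $4\sqrt\varepsilon$. Let $l$ be a small multiple of $\ln(1/\varepsilon)$. The moment bound on $Q_{k+l}/Q_k$ then shows that $Q_{k+l}\le\varepsilon^{1/4}n$ outside a set of probability $C\varepsilon^\delta$.

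Fix a sign, and apply Lemma 3 to successive blocks of $k_0$ digits between $k$ and $k+l$. All attempts fail with probability at most $(1-\kappa)^{\lfloor l/k_0\rfloor}\le C\varepsilon^\delta$.

A success gives (15) with $2\varepsilon n\le\ell\le n$. In each pair $p_j,p_{\ell-j}$, at least one momentum has the chosen sign. So that sign occurs at least $\varepsilon n$ times, which proves (17).

Each $p_j$ is piecewise affine in $y_0$ with slope $\pm2j$, so it is almost surely nonzero for $j\ge1$. Survival therefore means $\varphi_n=1$, and we take $\varepsilon=1/n$. ∎

From here on, $\mu$ is any real number.

**Corollary.** *$P_{cum}(n)\to0$ for a dense $G_\delta$ set of parameters $\mu$.*

*Proof.* Fix $n$ and $\mu$. For almost every $y_0$, the first $n$ steps avoid both the discontinuities and the value $p=0$. By dominated convergence, $P_{cum}(n)$ is continuous in $\mu$. The set where $P_{cum}(n)<1/m$ for some $n$ is thus open, and it is dense by Theorem 3. Intersect over $m$, and use that $P_{cum}(n)$ decreases with $n$. ∎

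For initial conditions typical with respect to area, no restriction on $\mu$ is needed.

**Theorem 4.** *For every real $\mu$, the TM on the cylinder is conservative. For almost every $p_0$, the fraction of points $x_0$ with $p_j\ge p_0$ for all $j\le n$ tends to zero.*

The proof shows that the drift is constant in a transverse direction, using a balance between Fourier modes. This strategy comes from work on irrational billiards [16,17]. For the TM, eigenfunctions already assumed to have $H^1$ regularity are treated in [5].

*Proof.* Write (2) as $T=S\circ K$, where
$$K(Y,V)=(Y,V-\alpha\operatorname{sgn}Y),\qquad S(Y,V)=(Y+V,V).$$
Norms in this proof are $L^2$ norms for normalized area. By Birkhoff's theorem, the drift $F=\lim(p_n-p_0)/n$ exists almost everywhere. It is bounded, and it satisfies $F\circ T=-F$ and $\|F\|^2=\int Ff$.

Let $u$ be bounded, uniformly Lipschitz in $Y$, and zero near $Y\in\mathbb Z$. Let $\hat u(m,j)$ be its coefficient of $e^{i\pi(mY+jV)}$, and put
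$$\mathcal Q(u)=\sum_{j>J}\sum_mm|\hat u(m,j)|^2 .$$
Composition with $K^{-1}$ multiplies each $V$-harmonic by a phase that is locally constant on its support. So $\mathcal Q(u\circ K^{-1})=\mathcal Q(u)$. Composition with $S$ sends $(m,j)$ to $(m,j+m)$. Thus
$$\mathcal Q(u\circ S)-\mathcal Q(u\circ K^{-1})=\sum_{m,j}m\,(1_{j+m>J}-1_{j>J})\,|\hat u(m,j)|^2,$$
and every term on the right is nonnegative. Given $(m,j)$ with $m\neq0$, choose $J=\min(j,j+m)$ and apply Cauchy–Schwarz to the left side. This gives
$$|\hat u(m,j)|^2\le\|u\circ T+u\|\,\|\partial_Yu\|.\tag{18}$$

We now approximate $F$. Let $d=\operatorname{dist}(Y,\mathbb Z)$, and for large $L$ set
$$r=\min_{k\in\mathbb Z}\max\big(|k|/L,\;L\,d\circ T^k\big).$$
Then $|r\circ T-r|\le1/L$, and $\{r<a\}$ has measure at most $6a^2$ for $a\ge1/L$.

The function $r$ is also $L$-Lipschitz in $Y$. Indeed, take two points with the same $V$, at distance $h$. In either time direction their $Y$-coordinates stay at distance $h$ up to the first cut, where both have $d\le h$. Later terms in the minimum cannot fall below the term at that cut by more than $Lh$.

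Fix a small $a>0$. Let $\chi$ vanish on $[0,a]$, equal 1 on $[\sqrt a,\infty)$, and be linear in the logarithm in between. Put $\varepsilon=(\ln(1/a))^{-1/2}$. Summing over dyadic ranges of $r$ gives, for $L\ge2/a$,
$$\|\partial_Y\chi(r)\|\le C\varepsilon L,\qquad\|\chi(r\circ T)-\chi(r)\|\le C\varepsilon/L .$$

Let $F_L$ be the average of $F$ over $Y$-intervals of radius $a/L$, and set $u=\chi(r)F_L$. Where $\chi(r)\ne0$, the averaging interval avoids the cuts, so $F_L\circ T=-F_L$ there. Hence
$$\|u\circ T+u\|\le C\varepsilon/L.$$
Continuity of translations in $L^2$ gives $\|\partial_YF_L\|=o(L)$, so
$$\|\partial_Yu\|\le C\varepsilon L+o(L).$$
Also $\limsup_L\|u-F\|\le C\sqrt a$.

Let $L\to\infty$ and then $a\to0$ in (18). We obtain $\hat F(m,j)=0$ for $m\ne0$, so $F$ does not depend on $Y$. Since $f$ has mean zero, $\|F\|^2=\int Ff=0$.

The cylinder map is a $\mathbb Z$-extension of the map with $p$ taken mod 1. Atkinson's theorem [18] states that an extension by an integrable cocycle is conservative if the cocycle has mean zero on almost every ergodic component. This proves the first claim.

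Now consider the points of a bounded strip with $p_j>p_0$ for all $j\ge1$. The return map to this set preserves a finite measure and strictly increases the bounded function $p$. The set is therefore null. The sets $\{p_j=p_0\}$ are null as well, and Fubini's theorem gives the second claim. ∎

## IV. Discussion

The TM is conservative for every parameter, so the conjecture of [3] is false. For rational parameters with $4\mu\notin\mathbb Z$ we obtain quantitative statements on the initial line used in the simulations. There is no survival plateau, there are no endpoint masses, and the moments have no common scaling exponent. The almost sure exponent takes infinitely many values as $\mu$ varies, and it exceeds the fitted value $0.924$ whenever $N\ge28$.

The results have three main limits. The exponent $\lambda$ is identified and bounded, but not computed exactly. Theorem 2 does not establish that the record exponent equals $\lambda$. Finally, for a specified irrational parameter such as the golden mean, we prove vanishing survival on almost every line of constant initial momentum, but not on the particular line $p_0=0$.
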